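\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{Optimality of generalized Choi maps in $M_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for optimality of the generalized Choi map $\Phi_W$, for every dimension $n$ and every non-negative matrix $W$. The criterion also identifies all Kraus operators that can be subtracted from $\Phi_W$. It is stated through the minimizers of a Perron eigenvalue and their Hessians, and it covers maps without the spanning property. For $n=3$ and doubly stochastic $W$ it yields all optimal maps in closed form, with no Hessian assumption. This completes and partly corrects the analysis of Scala, Bera, Sarbicki and Chru\'sci\'nski.
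\end{abstract}
\maketitle

\section{Introduction}

Positive maps which are not completely positive detect entanglement, and for this purpose it is enough to know the optimal ones. Let $M_n$ be the algebra of complex $n\times n$ matrices. A linear map $\Phi:M_n\to M_n$ is positive if it preserves positive semidefiniteness. It is completely positive (CP) if it is a sum of maps $\Ad_V(X)=VXV^\dagger$. A positive map is \emph{optimal} if no non-zero CP map can be subtracted from it without destroying positivity \cite{Lew}. It is \emph{nd-optimal} if, in addition, no non-zero CP map composed with the transposition can be subtracted.

Given a real matrix $W=(w_{ij})$ with non-negative entries, the generalized Choi map is
\begin{equation}
\Phi_W(X)=D_{Wx}-X,\qquad x=(X_{11},\dots,X_{nn})^T,
\end{equation}
where $D_v$ is the diagonal matrix with diagonal $v$. These maps are covariant under diagonal unitaries \cite{SN,GNP}. For the circulant $3\times3$ matrix with first row $(a,b,c)$ one obtains the family of Cho, Kye and Lee \cite{CKL}, and $(2,1,0)$ gives the map of Choi \cite{Choi}. The usual way to prove optimality is the following \emph{spanning property}.

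\begin{theorem}[\cite{Lew}]
A positive map $\Phi$ is optimal if the vectors $\bar\psi\otimes\phi$ with $\phi^\dagger\Phi(\psi\psi^\dagger)\phi=0$ span $\mathbb C^n\otimes\mathbb C^n$.
\end{theorem}

The converse fails, already for the Choi map. The circulant case in $M_3$ was settled by Ha and Kye \cite{HK}. Scala, Bera, Sarbicki and Chru\'sci\'nski \cite{Scala} applied the spanning property to $3\times3$ matrices $W$ with equal row and column sums. For these, positivity had been characterized under an additional Hessian condition \cite{Bera}. In higher dimensions optimality has been studied for particular families \cite{BSC,BSC2,Sacchi}, and further sufficient conditions appear in \cite{vEC}. A test based on the second-order expansion at product zeros is given in the appendix of \cite{Lew}; see also \cite{Hansen}. Section~\ref{sec:ex} shows that this expansion can miss an obstruction, even for the maps $\Phi_W$.

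In this paper we characterize optimality of $\Phi_W$ for all $n$ and all $W$ (Theorem~\ref{main}). Two kinds of vectors have to be added to the product zeros. The first are zeros reached only in a limit, special cases of which were used in \cite{BSC}. The second are certain tangent vectors. The main point is that no information of higher order is ever needed. We then list all optimal maps in the class of \cite{Scala} (Theorem~\ref{three}).

The criterion is modelled on the irreducibility criteria for copositive matrices in \cite{DDGH,Hil}, from which we also take the idea of following minimizers of a perturbed problem. Those criteria concern quadratic forms, whereas here the zeros can be degenerate. To control them we use a perturbed, boundary version of the comparison of two extrema due to Nowosad and Yamagami \cite{Now,Yam}.

\section{The class of positive maps}

Products, quotients and inequalities of vectors are understood entrywise. We write $\one$ for the vector of ones, $\langle v,r\rangle=\sum_iv_ir_i$, $\sigma(r)=\sum_ir_i$, $E_{ij}$ for the matrix units and $\lambda(B)$ for the spectral radius of $B$. Positivity of $\Phi_W$ forces $w_{ii}\ge1$, so we always assume $w_{ii}>0$. For a non-negative matrix $B$ and $x\ge0$ with $Bx>0$, put
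\begin{equation}\label{grad}
f_B(x)=\sigma\Big(\frac{x}{Bx}\Big),\qquad\text{so that}\qquad \nabla f_B(x)=\frac{\one}{Bx}-B^T\frac{x}{(Bx)^2}.
\end{equation}
If $r=x/Bx$, then $Bx$ is a positive fixed vector of $BD_r$, and hence
\begin{equation}\label{perron}
\lambda(D_rB)=1 .
\end{equation}
Consider the compact set
\[
\M_W=\{r\ge0:\ \lambda(D_rW)\le1\}.
\]
It contains $x/Wx$ for every $x>0$. Conversely, for $r\in\M_W$ and $0<\kappa<1$, the vector $x=(\mathbf I-\kappa D_rW)^{-1}\one>0$ satisfies $x/Wx\ge\kappa r$. Therefore
\begin{equation}\label{sup}
M(d):=\max_{r\in\M_W}\langle d,r\rangle=\sup_{x>0}\langle d,x/Wx\rangle\qquad(d\ge0).
\end{equation}
For positive $\Phi_W$, let $\V_W$ be the set of $V\in M_n$ such that $\Phi_W-\epsilon\Ad_V$ is positive for some $\epsilon>0$. Optimality means $\V_W=\{0\}$.

\begin{lemma}\label{L1}
$\Phi_W$ is positive if and only if $\sigma(r)\le1$ on $\M_W$. In that case $D_v\in\V_W$ if and only if, for some constant $C$,
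\begin{equation}\label{loj}
|\langle v,r\rangle|^2\le C\,(1-\sigma(r))\qquad\text{for all } r\in\M_W .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to test $\psi\psi^\dagger$ with $x=|\psi|^2>0$. Let $r=x/Wx$, and let $B$ have columns $\psi$ and $\epsilon v\psi$. Then $(\Phi_W-\epsilon^2\Ad_{D_v})(\psi\psi^\dagger)=D_{Wx}-BB^\dagger$. This is positive semidefinite iff $B^\dagger D_{Wx}^{-1}B\preceq\mathbf I$, that is, iff
\[
\sum_ir_i|\zeta_1+\epsilon\zeta_2v_i|^2\le|\zeta_1|^2+|\zeta_2|^2\qquad\text{for all }\zeta\in\mathbb C^2 .
\]
By (\ref{sup}) we may let $r$ range over $\M_W$. The case $\epsilon=0$ gives the first claim. For small $\epsilon>0$ the condition reads $\epsilon^2|\langle v,r\rangle|^2\le(1-\sigma(r))(1-\epsilon^2\langle|v|^2,r\rangle)$, which gives the second.
\end{proof}

Let $\Phi_W$ be positive. We call the elements of $Z_W=\{\rho\in\M_W:\sigma(\rho)=1\}$ its \emph{zeros}. They are the points of the simplex at which $\lambda(D_\rho W)$ attains its lower bound $1$.

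Draw an arrow $i\to j$ when $w_{ij}>0$. For $I\subset\{1,\dots,n\}$, let $W[I]$ be the principal submatrix on $I$, with the entries that join different strongly connected components of $I$ replaced by $0$. Vectors in $\mathbb R^I$ are extended by zero.

\begin{definition}
A \emph{contact} is a triple $(I,\rho,z)$ with $\rho,z\in\mathbb R^I$, $\rho\ge0$, $\sigma(\rho)=1$ and $z>0$, such that $A=D_z^{-1}W[I]D_z$ satisfies
\[
A\rho=A^T\rho=\one .
\]
Its Hessian, null cone and tangent map are
\[
H=A+A^T-2A^TD_\rho A,\qquad N=\{\xi\in\mathbb R^I:\ \xi\ge0,\ H\xi=0\},\qquad \nu(\xi)=\xi-\rho\,(A\xi).
\]
\end{definition}

The set $I$ may be larger than the support of $\rho$. Note that $\rho\in N$ and $\nu(\rho)=0$.

For $r\ge0$ supported in $I$, the block triangular form of the submatrix gives $\lambda(D_rW)=\lambda(D_rA)=\lambda(D_rA^T)$. By (\ref{perron}) and Lemma~\ref{L1},
\begin{equation}\label{le1}
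x/Ax\in\M_W,\qquad f_A(x)\le1,\qquad f_{A^T}(x)\le1
\end{equation}
for all $x\ge0$ with positive denominators. In particular $\rho\in Z_W$. Moreover $\sigma(\nu(\xi))=0$ and $\langle\nu(\xi),A\xi\rangle=\frac12\xi^TH\xi$. Hence, for every $\xi\in\mathbb R^I$,
\begin{equation}\label{exp}
\frac{\rho+s\xi}{A(\rho+s\xi)}=\rho+\frac{s\,\nu(\xi)}{\one+sA\xi},\qquad 1-f_A(\rho+s\xi)=\tfrac12s^2\,\xi^TH\xi+O(s^3).
\end{equation}

\section{Optimality of the map}

\subsection{The criterion}

Let $\mathcal S_W\subset\mathbb R^n$ be the span of the vectors $\rho$ and $\nu(\xi)$, $\xi\in N$, taken over all contacts. Call a pair $(i,j)$ with $i\ne j$ \emph{pinned} if $w_{ij}=0$, or if some contact with $i,j\in I$ has $A_{ij}>0$ and a vector $\xi\in N$ with $\xi_i+\xi_j>0$.

\begin{theorem}\label{main}
Let $n$ and $W$ be arbitrary and let $\Phi_W$ be positive. Then
\[
\V_W=\{D_v:\ v\in\mathbb C^n,\ v\perp\mathcal S_W\}\ \oplus\ \mathrm{span}\{E_{ij}:\ i\ne j,\ (i,j)\text{ is not pinned}\}.
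\]
In particular, $\Phi_W$ is optimal if and only if $\mathcal S_W=\mathbb R^n$ and every pair is pinned. The same holds if only contacts with $H\succeq0$ are used.
\end{theorem}

The proof rests on two lemmas, established in the Appendix. The first says that maximizers of nearby problems converge to a contact.

\begin{lemma}\label{L2}
Let $\Phi_W$ be positive, and let $W_m\to W$ be non-negative matrices with the same zero pattern as $W$. Let $r_m$ maximize $\sigma$ on $\M_{W_m}$, with $\sigma(r_m)\ge1$. Along a subsequence the $r_m$ have a common support $I$, and there are a contact $(I,\rho,z)$ with $H\succeq0$ and positive vectors $u_m\to\one$ such that $r_m\to\rho$ and
\[
A_m(r_mu_m)=u_m,\qquad A_m^T(r_m/u_m)=\one/u_m,\qquad\text{where } A_m=D_z^{-1}W_m[I]D_z .
\]
\end{lemma}

Taking constant sequences, we see that every zero belongs to a contact.

For the second lemma, fix a contact with $H\succeq0$. For $x,y\ge0$ in a small neighborhood of $\rho$ in $\mathbb R^I$ and $t>0$, put
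\[
\alpha=Ax,\quad\beta=A^Ty,\quad\mu=\frac x\alpha-\rho,\quad\mu'=\frac y\beta-\rho,\quad h=\frac{t\alpha}{\one+t\alpha}.
\]
Since $(\rho+tx)/A(\rho+tx)=\rho+\mu h$, and similarly for $A^T$, we have
\begin{equation}\label{gamma}
\gamma:=[1-f_A(\rho+tx)]+[1-f_{A^T}(\rho+y/t)]=-\langle\mu,h\rangle-\Big\langle\mu',\frac{\beta}{t\one+\beta}\Big\rangle .
\end{equation}
Both square brackets are non-negative by (\ref{le1}).

\begin{lemma}\label{L3}
There is a constant $C$, depending only on the contact, with the following property. If $t\in[1,2]$, $\eta>0$, $\|\alpha\beta-\one\|\le\eta$, $\|\mu-\mu'\|\le\eta$ and $\gamma\le\eta^2$, then some $\xi\in N$ satisfies $\|\nu(\xi)-\mu h(\one-h)\|\le C\eta$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

The set $\V_W$ is a linear space, because $\Ad_{V+V'}+\Ad_{V-V'}=2\Ad_V+2\Ad_{V'}$. By covariance it is invariant under conjugation by diagonal unitaries. It is therefore the direct sum of its diagonal part and some of the lines $\mathbb CE_{ij}$, $i\ne j$. By (\ref{loj}) it suffices to consider real $v$ in the diagonal part. Note also that $\Phi_W-\epsilon\Ad_{E_{ij}}=\Phi_{W-\epsilon E_{ij}}$.

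\medskip\noindent\textbf{If $D_v\in\V_W$, then $v\perp\mathcal S_W$.}
Take a contact and $\xi\in N$, and insert the first vector of (\ref{exp}), with $s>0$, into (\ref{loj}). This gives $\langle v,\rho\rangle+s\langle v,\nu(\xi)\rangle=O(s^{3/2})$. Both coefficients must vanish.

\medskip\noindent\textbf{If $(i,j)$ is pinned, then $E_{ij}\notin\V_W$.}
For $w_{ij}=0$, evaluate the map on $E_{jj}$. Otherwise take the contact and the vector $\xi$ from the definition, and suppose that $\Phi_{W-\epsilon E_{ij}}$ is positive with $0<\epsilon<w_{ij}$. Then $f_B\le1$ for $B=A-\epsilon(z_j/z_i)E_{ij}$. Hence, for some $c>0$ and all $x\ge0$ near $\rho$,
\[
1-f_A(x)\ge f_B(x)-f_A(x)\ge c\,x_ix_j .
\]
This inequality is symmetric in $i,j$, so assume $\xi_i>0$. Put $x=\rho+s(\xi+\kappa e_j)$ and let $s\downarrow0$. By (\ref{exp}) we get $\frac12\kappa^2H_{jj}\ge c\kappa\xi_i$, which is false for small $\kappa>0$.

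\medskip
The two converse implications use only contacts with $H\succeq0$. We suppress the index $m$ of Lemma~\ref{L2}, and $O(\cdot)$ is uniform along the sequence.

\medskip\noindent\textbf{If $v\perp\mathcal S_W$, then $D_v\in\V_W$.}
It suffices to prove that $M(\one+\theta v)\le1+C\theta^2$ for small $|\theta|$. Indeed, after enlarging $C$, the choice $\theta=\langle v,r\rangle/2C$ then gives (\ref{loj}) with constant $4C$.

Suppose instead that $(M(d)-1)/\theta^2\to\infty$ along a sequence $\theta\to0$, where $d=\one+\theta v$. Replacing $v$ by $-v$ if necessary, assume $\theta>0$. Apply Lemma~\ref{L2} to the matrices $D_d^{-1}W$, for which the maximum of $\sigma$ equals $M(d)$. Put $x=ru$ and $y=r/(du)$. Then
\[
\alpha=du,\qquad\beta=\one/u,\qquad\alpha\beta=d,\qquad\mu=\mu'=r/d-\rho .
\]
As $\langle v,\rho\rangle=0$, we have $M(d)=\sigma(r)=1+\sigma(\mu)+\theta\langle v,\mu\rangle$. Also $\sigma(\mu)\le0$ by (\ref{le1}), and $M(d)\ge1$. Thus
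\begin{equation}\label{two}
0\le-\sigma(\mu)\le\theta\langle v,\mu\rangle,\qquad M(d)-1\le\theta\langle v,\mu\rangle .
\end{equation}
Define
\[
\varphi(t)=\langle v,\mu h(\one-h)\rangle=\sum_{i\in I}v_i\mu_i\frac{t\alpha_i}{(1+t\alpha_i)^2},\qquad K=\max_{1\le t\le2}|\varphi(t)| .
\]
We can write $\varphi(t)/t=P(t)/\prod_i(1+t\alpha_i)^2$, where $P$ is a polynomial of degree at most $2|I|-2$. Since $\alpha\to\one$, we have $P=O(K)$ on $[1,2]$. The coefficients of $P$ are then $O(K)$, by equivalence of norms. Consequently
\begin{equation}\label{int}
\langle v,\mu\rangle=\int_0^\infty\varphi(t)\,\frac{dt}{t}=O(K).
\end{equation}
Next, $\beta/(t\one+\beta)=d/(t\alpha+d)=\one-h+\theta v\,h(\one-h)+O(\theta^2)$. So (\ref{gamma}), (\ref{two}) and (\ref{int}) give, uniformly for $t\in[1,2]$,
\[
\gamma=-\sigma(\mu)-\theta\varphi(t)+O(\theta^2)=O(\theta K+\theta^2).
\]
Lemma~\ref{L3} therefore applies with $\eta^2$ a constant multiple of $\theta K+\theta^2$. Since $v$ is orthogonal to every $\nu(\xi)$, it yields $K=O(\eta)$. Hence $K^2=O(\theta K+\theta^2)$, that is, $K=O(\theta)$. Now (\ref{two}) and (\ref{int}) give $M(d)-1=O(\theta^2)$, a contradiction.

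\medskip\noindent\textbf{If $E_{ij}\notin\V_W$, then $(i,j)$ is pinned.}
Let $w_{ij}>0$, and apply Lemma~\ref{L2} to $W_m=W-\epsilon_mE_{ij}$ with $\epsilon_m\downarrow0$. Here $\sigma(r)>1$. We have $i,j\in I$ and $A_{ij}>0$, since otherwise $W_m[I]=W[I]$ and $r\in\M_W$. Write $A_m=A-\epsilon E_{ij}$, where $\epsilon\downarrow0$.

Suppose that $\xi_i=\xi_j=0$ for all $\xi\in N$. In particular $\rho_i=\rho_j=0$. Put $x=ru$, $y=r/u$, $t=1$ and $\delta=\max(r_i,r_j)>0$. Then
\[
\alpha=u+\epsilon x_je_i,\qquad\beta=\one/u+\epsilon y_ie_j .
\]
Both $\mu$ and $\mu'$ equal $r-\rho+O(\epsilon\delta^2)$. The vector $\alpha\beta-\one$ is $O(\epsilon\delta)$ and is supported in $\{i,j\}$, where $r-\rho=O(\delta)$. Since
\[
h+\frac{\beta}{\one+\beta}=\one+\frac{\alpha\beta-\one}{(\one+\alpha)(\one+\beta)},
\]
Eq.~(\ref{gamma}) gives $\gamma=1-\sigma(r)+O(\epsilon\delta^2)$. As $\gamma\ge0$ and $\sigma(r)>1$, it follows that $\gamma=O(\epsilon\delta^2)$.

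Lemma~\ref{L3} thus applies with $\eta$ a constant multiple of $\sqrt\epsilon\,\delta$. For $k\in\{i,j\}$ and $\xi\in N$ we have $\nu(\xi)_k=\xi_k=0$, so $\mu_k=O(\sqrt\epsilon\,\delta)$. This gives $\delta=O(\sqrt\epsilon\,\delta)$, a contradiction. \hfill$\Box$

\subsection{Comparison with product zeros}\label{sec:ex}

Put $Q(\psi,\phi)=\phi^\dagger\Phi_W(\psi\psi^\dagger)\phi$ and $x=|\psi|^2$. If $Q(\psi,\phi)=0$, then $(Wx)\,\phi=(\psi^\dagger\phi)\,\psi$. So either $\bar\psi\phi=0$, or $\bar\psi\phi$ is proportional to the vector $x/Wx$, taken on the support of $x$, and this vector is a zero. In particular, \emph{the spanning property forces $Z_W$ to span $\mathbb R^n$}.

Some zeros are invisible at product vectors, even to second order. Take $W=3\mathbf I+E_{12}+E_{13}+E_{23}$. Then $\M_W=[0,\frac13]^3$ and $Z_W=\{\one/3\}$, so the identity map cannot be subtracted from $\Phi_W$. The zero $\one/3$ is not of the form $x/Wx$. Hence $Q(\psi,\phi)=0$ only if $\psi$ and $\phi$ have disjoint supports and $w_{ij}\bar\phi_i\psi_j=0$ for all $i,j$. The second-order term of $Q(\psi+s\psi',\phi+s\phi')$ is then
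\[
\sum_{i,j}w_{ij}|c_{ij}|^2-\Big|\sum_ic_{ii}\Big|^2,\qquad c_{ij}=\bar\phi_i\psi'_j+\bar\phi'_i\psi_j .
\]
It vanishes only if $c_{11}=c_{22}=c_{33}$ and $c_{ij}=0$ for $i<j$. If the common value were non-zero, the two supports would cover $\{1,2,3\}$. One of them would contain a pair $i<j$, and $c_{ij}=0$ would force $c_{ii}c_{jj}=0$. So $\sum_ic_{ii}=0$, and the second-order test finds no obstruction to subtracting the identity.

The same happens for a map that is not CP. Bordering $W$ by a row and a column of $2$'s increases $Q$ by at least $|\phi_4\psi_4|^2+\sum_{i\le3}(|\phi_i\psi_4|^2+|\phi_4\psi_i|^2)$, and it violates the CP condition $\sum_i1/w_{ii}\le1$.

\section{Optimal maps in $M_3$}

\subsection{Saturations of vertex, edge and interior conditions}

Let $n=3$. Positivity requires the \emph{vertex conditions} $w_{ii}\ge1$ and the \emph{edge conditions}
\[
\tau_i\tau_j+g_{ij}\ge1,\qquad\text{where }\tau_i=\sqrt{w_{ii}-1},\quad g_{ij}=\sqrt{w_{ij}w_{ji}},
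\]
see \cite{Bera}. Consider the cubic $\Pi(x)=\det\Phi_W(\sqrt x\sqrt x^{\,T})=(1-f_W(x))\prod_i(Wx)_i$. The map is positive iff $\Pi\ge0$ for $x\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bd}
\Pi(0,x_2,x_3)\ge(Wx)_1\,[(\tau_2\tau_3+g_{23})^2-1]\,x_2x_3 .
\end{equation}
So the vertex and edge conditions make $\Pi$ non-negative on the boundary of the orthant.

Contacts with $|I|\le2$ are easily listed.
\begin{itemize}
\item \textbf{Vertex.} A contact on $\{i\}$ exists iff $\tau_i=0$. It contributes only $e_i$ to $\mathcal S_W$.
\item \textbf{Edge.} On $\{i,j\}$ the contact equations are $A_{ij}=A_{ji}=g_{ij}$, $\tau_i^2\rho_i=(1-g_{ij})\rho_j$ and $\tau_j^2\rho_j=(1-g_{ij})\rho_i$. They are solvable iff the edge is \emph{saturated}, i.e.\ $\tau_i\tau_j+g_{ij}=1$. If $\tau_i=\tau_j=0$, every $\rho$ on the edge occurs. Otherwise $\rho\propto\tau_je_i+\tau_ie_j$ and $\xi^TH\xi=2g_{ij}(\tau_i\xi_i-\tau_j\xi_j)^2$. In that case $\nu=0$ on $N$: for $g_{ij}>0$ the cone $N$ is the ray of $\rho$, and for $g_{ij}=0$ one has $A=D_\rho^{-1}$.
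\end{itemize}

The next lemma resembles the familiar test for cyclic ternary cubics, but needs no symmetry.

\begin{lemma}\label{L4}
Let $\Pi$ be a polynomial of degree at most $3$ on a triangle, with a critical point at the centroid $o$. If $\Pi\ge0$ at $o$ and on the boundary, then $\Pi\ge0$ on the triangle. Suppose in addition that $\Pi$ and its gradient vanish at a point $x\ne o$ of the triangle. Then either $\Pi\equiv0$ on the line $ox$, or $x$ is a vertex, $\Pi(o)>0$ and $\Pi$ vanishes at the midpoint of the opposite side.
\end{lemma}
\begin{proof}
On a chord through $o$ we have $\Pi=c_0+c_2s^2+c_3s^3$ for $s\in[-\ell,\ell']$. Here $\ell'\le2\ell$, with equality only if $s=\ell'$ is a vertex. At a critical point $s_*\in(0,\ell']$,
\[
\Pi(s)-\Pi(s_*)=c_3(s-s_*)^2(s+s_*/2).
\]
A negative minimum at $s_*$ would give $c_3>0$ and $\Pi(-\ell)\le\Pi(s_*)<0$, which is excluded. If $\Pi(s_*)=0$, then either $c_3=0$, or $c_3>0$ and $\Pi(-\ell)\ge0$ forces $s_*=\ell'=2\ell$.
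\end{proof}

Now suppose that all row and column sums of $W$ equal $w$. Then $\Pi(\one)=w^2(w-3)$ and $\nabla f_W(\one)=0$, while $\nabla\prod_i(Wx)_i$ is proportional to $\one$ at $x=\one$. So Lemma~\ref{L4} applies on the triangle $\sigma(x)=3$. This removes the Hessian condition of \cite{Bera,Scala}.

\begin{Pro}\label{pos}
For such $W$, the map $\Phi_W$ is positive if and only if the vertex conditions, the edge conditions and the interior condition $w\ge3$ hold.
\end{Pro}

\subsection{Combinations of saturations providing optimality}

\begin{theorem}\label{three}
Let $W$ be a non-negative $3\times3$ matrix with all row and column sums equal. Then $\Phi_W$ is positive and optimal if and only if one of the following holds.
\begin{itemize}
\item[(A)] $W$ is circulant with first row $(a,b,c)$, where $1\le a<2$, $bc=(2-a)^2$ and $a+b+c\ge3$.
\item[(B)] Up to a simultaneous permutation of rows and columns,
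\[
W=\begin{pmatrix}1+p^2&m+\Delta&m-\Delta\\ m-\Delta&1+q^2&m'+\Delta\\ m+\Delta&m'-\Delta&1+q^2\end{pmatrix},\qquad 0<q\le p<2q,\quad pq\le1,
\]
where $m=1-p^2/2$, $m'=m+p^2-q^2$ and $\Delta=\sqrt{m^2-(1-pq)^2}$.
\end{itemize}
The non-circulant optimal maps, namely those in (B) with $p>q$, are neither nd-optimal nor extremal.
\end{theorem}

\begin{proof}
The maps in (A) are positive by Proposition~\ref{pos}. Their three edges are saturated with $g_{ij}>0$. The edge contacts pin all pairs and span $\mathbb R^3$, so these maps are optimal, as is known from \cite{HK}.

Let now $\Phi_W$ be any positive map in the class. Equality of the row and column sums gives $w_{12}-w_{21}=w_{23}-w_{32}=w_{31}-w_{13}=:2\Delta$. For $\{i,j,k\}=\{1,2,3\}$ it also gives
\begin{equation}\label{mk}
m_k:=\tfrac12(w_{ij}+w_{ji})=\tau_k^2+\tfrac12(w-1-\tau_1^2-\tau_2^2-\tau_3^2),\qquad g_{ij}^2=m_k^2-\Delta^2 .
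\end{equation}
If the edges $12$ and $13$ are saturated, then $m_3^2-m_2^2=(1-\tau_1\tau_2)^2-(1-\tau_1\tau_3)^2$. This simplifies to
\begin{equation}\label{ee}
(\tau_2-\tau_3)\,[(w-1)(\tau_2+\tau_3)-2\tau_1]=0 .
\end{equation}
By Birkhoff's theorem every arrow lies on a cycle, so $W[I]=W$ for $I=\{1,2,3\}$. A contact on this set, which we call \emph{full}, gives a point $x=\rho z$ at which $\Pi$ and $\nabla\Pi$ vanish.

\medskip\noindent\textbf{The case $w>3$.}
By Lemma~\ref{L4}, a full contact has $x$ at a vertex, say $\rho=e_1$, and $\Pi(0,1,1)=0$. The contact equations give $\tau_1=0$ and $g_{12}=g_{13}=1$. By (\ref{bd}) the edge $23$ is saturated too. So a full contact can exist only if all edges are saturated and some $\tau_i$ vanishes.

Let $\Phi_W$ be optimal, and suppose that an edge, say $23$, is not saturated. No contact contains both $2$ and $3$, so pinning requires $w_{23}=w_{32}=0$. Then $\tau_2\tau_3>1$, and $\mathcal S_W$ lies in the span of $(\tau_2,\tau_1,0)$ and $(\tau_3,0,\tau_1)$. This contradicts Theorem~\ref{main}.

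Hence all edges are saturated. Let $\tau_1$ be the smallest $\tau_i$. Since $w-1>2$, Eq.~(\ref{ee}) gives $\tau_2=\tau_3$, and the same identity with the indices $1$ and $2$ exchanged gives $\tau_1=\tau_3$. By (\ref{mk}), $W$ is circulant, with $\sqrt{bc}=2-a$. If $a=2$, there is no full contact and the edge contacts have diagonal $A$. The positive off-diagonal entries are then not pinned. So $a<2$, and we are in case (A).

\medskip\noindent\textbf{The case $w=3$, $\Delta=0$.}
The full contact $\rho=\one/3$, $A=W$ is an interior maximum of $f_W$, so $H=2W-\frac23W^2\succeq0$. Hence $W\succeq0$ and $G=W-\one\one^T\succeq0$. For $0\ne r\in\M_W$, the Rayleigh quotient of $D_r^{1/2}WD_r^{1/2}$ at $\sqrt r$ gives $r^TWr\le\sigma(r)$. Therefore $r^TGr\le1-\sigma(r)$, and every $v$ in the range of $G$ satisfies (\ref{loj}). Optimality forces $W=\one\one^T$, which belongs to (A).

\medskip\noindent\textbf{The case $w=3$, $\Delta\ne0$.}
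The contact $\rho=\one/3$ pins all pairs. All $\tau_i$ are positive: if $\tau_1=0$, then $2=m_2+m_3>g_{13}+g_{12}\ge2$.

Appendix~\ref{app:line} shows that $\Pi$ vanishes identically on no line through the centroid. By Lemma~\ref{L4} there is no other full contact. Moreover $\ker H=\mathbb R\one$ at the centroid, because along a null direction $\Pi=c_3s^3\ge0$ would vanish identically. Thus $\mathcal S_W$ is spanned by $\one$ and one vector for each saturated edge.

Optimality therefore needs two saturated edges, say $12$ and $13$. By (\ref{ee}), either $\tau_1=\tau_2+\tau_3$ or $\tau_2=\tau_3$. The first option gives $m_3=1-\tau_1\tau_2=g_{12}$, that is $\Delta=0$, and is excluded. So $\tau_1=p$ and $\tau_2=\tau_3=q$. Then (\ref{mk}) gives the matrix in (B), after exchanging the indices $2$ and $3$ if $\Delta<0$. The inequalities $m>g_{12}=1-pq\ge0$ give $p<2q$ and $pq\le1$, and
\begin{equation}\label{g23}
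g_{23}^2=(1-q^2)^2+2p(p-q).
\end{equation}

It remains to exclude $p<q$. If $p<q\le1$, then (\ref{g23}) violates the edge condition. If $q>1$, then $m'\ge0$ gives $q^2-1\le p^2/2$. On the other hand, (\ref{g23}) and $p\le1/q$ give $(q^2-1)^2\ge2p(q^2-1)/q$. Together these imply $pq\ge4$, which is false. Hence $p\ge q$.

Conversely, a matrix in (B) is non-negative because $0<\Delta\le m\le m'$. It satisfies Proposition~\ref{pos} by (\ref{g23}). Its zeros, proportional to $(1,1,1)$, $(q,p,0)$ and $(q,0,p)$, have determinant proportional to $p(p-2q)\ne0$. So the map is optimal.

\medskip\noindent\textbf{Failure of nd-optimality.}
Let $p>q$, $F=E_{23}-E_{32}$ and $\Psi(X)=\Phi_W(X)-\epsilon FX^TF^T$. This lowers $w_{23}$ and $w_{32}$ by $\epsilon$ and multiplies the $(2,3)$ and $(3,2)$ entries of the output by $1-\epsilon$. By covariance it suffices to test $Y(x)=\Psi(\sqrt x\sqrt x^{\,T})$.

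By (\ref{g23}), $g_{23}>0$ and the edge $23$ is not saturated. So for small $\epsilon$ the Cauchy--Schwarz estimate used in (\ref{bd}) shows that all principal minors of $Y(x)$ of order at most $2$ are non-negative. Hence the cubic $\det Y(x)$ is non-negative on the boundary.

The matrix $Y(\one)$ is symmetric and annihilates $\one$, so its adjugate is a multiple of $\one\one^T$. At $x=\one$ the gradient of $\det Y$ is therefore a multiple of the gradient of
\[
\one^TY(x)\one=3\sigma(x)-\sigma(\sqrt x)^2-\epsilon(\sqrt{x_2}-\sqrt{x_3})^2,
\]
which vanishes. By Lemma~\ref{L4}, $\det Y\ge0$, and $\Psi$ is positive. The subtracted map is not proportional to $\Phi_W$, so $\Phi_W$ is not extremal either.
\end{proof}

Family (B) gives in closed form the points labelled $(iee)$ in \cite{Scala}, where they were described as roots of a quartic. It also contains the Choi map, at $p=q=1$.

Theorem~\ref{three} shows that two statements of \cite{Scala} need to be amended. First, the symmetric matrices of the ``same shape'' case are not optimal, apart from the reduction map. For example, the matrix with rows $(2,0,1)$, $(0,2,1)$, $(1,1,1)$ lies on the circle $a=5/3$ of that paper, yet $D_{(1,-1,0)}\in\V_W$. Second, the points $(iev)$ and $(ivv)$ are optimal only when they belong to (A) or (B). A vanishing off-diagonal entry, counted there as a vertex saturation, does not by itself contribute a vector to $\mathcal S_W$.

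\subsection{Tangent vectors cannot be omitted}

Consider the matrix
\[
W=\begin{pmatrix}3/2&1/2&16/9\\ 1/2&3/2&2/9\\ 10/9&8/9&131/81\end{pmatrix},\qquad\rho=(\tfrac12,\tfrac12,0)^T .
\]
One has $W\rho=W^T\rho=\one$ and $\frac12\xi^TH\xi=\big(\frac12(\xi_1-\xi_2)+\frac19\xi_3\big)^2$. The edges $12$ and $23$ are saturated, and the edge $13$ holds strictly. Every $x\ge0$ can be written as $\kappa\rho+\xi$ with $\kappa\ge0$, $\xi\ge0$ and $\xi_1\xi_2=0$. By (\ref{exp}) and homogeneity,
\[
\Pi(\kappa\rho+\xi)=\tfrac\kappa2\,\xi^TH\xi+\Pi(\xi)\ge0,
\]
so $\Phi_W$ is positive.

Among such $\xi$, the Hessian vanishes only on multiples of $(0,2,9)$, and $\Pi(0,2,9)=68$. Hence there is no interior zero. The only zeros are the two edge zeros $\rho$ and $(0,10,9)/19$, so the map has no spanning property. However, $\nu(0,2,9)=\frac12(-17,-1,18)$ is linearly independent of these zeros, and the full contact at $\rho$ pins all pairs. By Theorem~\ref{main}, $\Phi_W$ is optimal.

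\section{Conclusions}

We have determined, in every dimension, which CP maps can be subtracted from a positive generalized Choi map. The answer depends only on the contacts and the kernels of their Hessians. Both the limit zeros and the tangent vectors are needed. In the doubly stochastic class in $M_3$, the optimal maps beyond the circulant ones form an explicit two-parameter family. None of them is nd-optimal or extremal, which answers two questions raised in \cite{Scala}.

Theorem~\ref{main} does not give the largest multiple of $\Ad_V$ that can be subtracted, and finding all contacts for large $n$ may be laborious. A criterion for nd-optimality valid for all $n$ is not obtained here.

\appendix
\section{Proof of Lemma \ref{L2}}

Pass to a subsequence with constant support $I$, and drop the index $m$ from $r_m$. Let $\Gamma$ be a strongly connected component of $I$, and let $B$ be the corresponding irreducible block of $W_m$. For vectors supported in $I$, the spectral radius is the maximum over these blocks. So $r_\Gamma>0$ maximizes $\sigma$ on $\M_B$, and $\lambda(D_{r_\Gamma}B)=1$.

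Let $x>0$ be the Perron vector of $D_{r_\Gamma}B$, normalized so that $z'=Bx$ has largest entry $1$. Then $r_\Gamma=x/Bx$, and $x$ maximizes $f_B$ on the open orthant. Equivalently, for $A'=D_{z'}^{-1}BD_{z'}$ we have $A'r_\Gamma=\one$, and $r_\Gamma$ maximizes $f_{A'}$. The first- and second-order conditions, computed as in (\ref{grad}) and (\ref{exp}), read
\[
A'^Tr_\Gamma=\one,\qquad A'+A'^T-2A'^TD_{r_\Gamma}A'\succeq0 .
\]
In particular $A'+A'^T\succeq0$. Testing on $e_i-e_j$ gives
\[
B_{ij}\,z'_j/z'_i\le A'_{ij}+A'_{ji}\le B_{ii}+B_{jj}.
\]
So $z'_j/z'_i$ stays bounded along every arrow of $\Gamma$. By strong connectivity, all entries of $z'$ are bounded away from zero.

Assemble the blocks. Along a further subsequence, $z'\to z>0$ and $r\to\rho$. In the limit $A\rho=A^T\rho=\one$ and $H\succeq0$. Also $\rho\in\M_W$ and $\sigma(\rho)\ge1$, so $\sigma(\rho)=1$ by Lemma~\ref{L1}. Finally, $u=z'/z$ satisfies $A_m=D_uA'D_u^{-1}$, which gives the two stated identities. \hfill$\Box$

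\section{Proof of Lemma \ref{L3}}

We may assume that $\eta$ is small, since otherwise $\xi=0$ works. Put
\[
X=\rho+tx,\qquad Y=\rho+y/t,\qquad\nu_0=\mu h(\one-h),\qquad\xi_0=\rho h+\nu_0 .
\]
Then $\xi_0=\rho h^2+(x/\alpha)\,h(\one-h)\ge0$. We have $\one/AX=\one-h$ and $X/AX=\rho+\mu h$. By the hypotheses, $\one/A^TY=h+O(\eta)$ and $Y/A^TY=\rho+\mu(\one-h)+O(\eta)$. Hence (\ref{grad}) gives
\begin{equation}\label{gr2}
\nabla f_A(X)=-h-A^T(\nu_0-\rho h),\qquad\nabla f_{A^T}(Y)=h-A\xi_0+O(\eta).
\end{equation}

Let $L=\{i\in I:X_i\ge\eta,\ Y_i\ge\eta\}$, which contains the support of $\rho$. For $i\in L$ the points $X\pm\eta e_i$ are non-negative. The second derivatives of $f_A$ are uniformly bounded near the points $X$, so (\ref{le1}) and $\gamma\le\eta^2$ give
\[
0\le1-f_A(X\pm\eta e_i)\le\mp\eta\,\partial_if_A(X)+O(\eta^2).
\]
Thus $\partial_if_A(X)=O(\eta)$, and likewise $\partial_if_{A^T}(Y)=O(\eta)$. By (\ref{gr2}), $A\xi_0=h+O(\eta)$ on $L$. Since $\rho$ is supported in $L$, it follows that $\nu(\xi_0)=\nu_0+O(\eta)$. On $L$ we then have
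\[
H\xi_0=A\xi_0+A^T\big(\xi_0-2\rho\,(A\xi_0)\big)=h+A^T(\nu_0-\rho h)+O(\eta)=O(\eta).
\]
For $i\notin L$ we have $\rho_i=0$ and $\min(x_i,y_i)\le2\eta$. As $\|\mu-\mu'\|\le\eta$, this gives $\mu_i=O(\eta)$, and so $(\xi_0)_i=O(\eta)$.

Therefore $\xi_0$ satisfies the consistent linear system
\[
\xi\ge0,\qquad\xi_i=0\ \ (i\notin L),\qquad(H\xi)_i=0\ \ (i\in L)
\]
up to an error $O(\eta)$. Hoffman's bound \cite{Hof} states that the distance to the solution set of a consistent system of linear inequalities is at most a constant times the largest violation. There are finitely many sets $L$, so we obtain an exact solution $\xi=\xi_0+O(\eta)$ with a uniform constant. It satisfies $\xi^TH\xi=0$, and $H\succeq0$ gives $H\xi=0$. Hence $\xi\in N$ and $\nu(\xi)=\nu_0+O(\eta)$. \hfill$\Box$

\section{Lines of zeros}\label{app:line}

Let $n=3$, $w=3$, $\Delta\ne0$, and let $\Phi_W$ be positive. The matrix $W$ is irreducible, since all entries along one of the two $3$-cycles are positive. Suppose that $\Pi(\one+s\xi)\equiv0$ with $\sigma(\xi)=0$, and put $k=W\xi/3$. For small $s$ the point $\one+s\xi$ is an interior maximum of $f_W$. By (\ref{grad}) we obtain the identity of rational functions
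\[
W^T\Big[\frac{\one}{\one+sk}+\frac{s(\xi-k)}{(\one+sk)^2}\Big]=\frac{3\cdot\one}{\one+sk}.
\]
Compare the double poles and the terms linear in $s$ at infinity. This shows that $W^T$ annihilates the restriction of $\xi-k$ to each level set of $k$. Hence $W^T(\xi-k)=0$.

Differentiating at $s=0$ now gives $W^Tk=3k$. By irreducibility $k$ is constant, and $\sigma(k)=0$ gives $k=0$. Thus $W\xi=W^T\xi=0$. The kernel of $W-W^T$ is $\mathbb R\one$, so $\xi=0$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Lew} M. Lewenstein, B. Kraus, J. I. Cirac and P. Horodecki, Phys. Rev. A \textbf{62}, 052310 (2000).
\bibitem{SN} S. Singh and I. Nechita, Quantum \textbf{5}, 519 (2021).
\bibitem{GNP} A. Gulati, I. Nechita and S.-J. Park, \emph{Positive maps and extendibility hierarchies from copositive matrices}, arXiv:2509.15201.
\bibitem{CKL} S. J. Cho, S.-H. Kye and S. G. Lee, Linear Algebra Appl. \textbf{171}, 213 (1992).
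\bibitem{Choi} M.-D. Choi, Linear Algebra Appl. \textbf{12}, 95 (1975); M.-D. Choi and T.-Y. Lam, Math. Ann. \textbf{231}, 1 (1977).
\bibitem{HK} K.-C. Ha and S.-H. Kye, Phys. Rev. A \textbf{86}, 034301 (2012); J. Phys. A \textbf{45}, 415305 (2012).
\bibitem{Scala} G. Scala, A. Bera, G. Sarbicki and D. Chru\'sci\'nski, \emph{Optimality of generalized Choi maps in $M_3$}, arXiv:2312.02814.
\bibitem{Bera} A. Bera, G. Scala, G. Sarbicki and D. Chru\'sci\'nski, \emph{Generalizing Choi map in $M_3$ beyond circulant scenario}, arXiv:2212.03807.
\bibitem{BSC} A. Bera, G. Sarbicki and D. Chru\'sci\'nski, \emph{A class of optimal positive maps in $M_n$}, arXiv:2207.03821.
\bibitem{BSC2} A. Bera, G. Sarbicki and D. Chru\'sci\'nski, \emph{Optimizing positive maps in the matrix algebra $M_n$}, arXiv:2309.09621.
\bibitem{Sacchi} M. F. Sacchi, \emph{Competing coherence geometries in positive maps: positivity hierarchies, atomicity, and optimal entanglement witnesses}, arXiv:2610.35758.
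\bibitem{vEC} F. vom Ende and S. Cichy, \emph{Simple sufficient criteria for optimality of entanglement witnesses}, arXiv:2505.15615.
\bibitem{Hansen} L. O. Hansen, A. Hauge, J. Myrheim and P. \O. Sollid, \emph{Extremal entanglement witnesses}, arXiv:1305.2385.
\bibitem{DDGH} P. J. C. Dickinson, M. D\"ur, L. Gijben and R. Hildebrand, Linear Algebra Appl. \textbf{439}, 1605 (2013).
\bibitem{Hil} R. Hildebrand, \emph{Minimal zeros of copositive matrices}, Linear Algebra Appl. \textbf{459}, 154 (2014).
\bibitem{Now} P. Nowosad, Comm. Pure Appl. Math. \textbf{21}, 401 (1968).
\bibitem{Yam} S. Yamagami, Proc. Amer. Math. Soc. \textbf{118}, 521 (1993).
\bibitem{Hof} A. J. Hoffman, J. Res. Nat. Bur. Standards \textbf{49}, 263 (1952).
\end{thebibliography}
\end{document}
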